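\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\mathop{\rm supp}}
\newcommand{\co}{\mathop{\rm co}}

\begin{document}

\centerline{\large\bf ENTROPY, ENVELOPING SEMIGROUPS,}
\centerline{\large\bf AND UNIVERSALITY OF THE DYNAMICS OF MEASURES}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.} For a continuous semicascade on a metrizable compact set $\Omega$, we prove that the following properties are equivalent: (a) the topological entropy is positive; (b) every semicascade on a metrizable compact set is a factor of a subsystem of the induced system on the probability measures on $\Omega$; (c) the K\"ohler operator semigroup $\Gamma$ is the whole Stone--\v{C}ech compactification $\beta\N$. We also prove that an affine map of a metrizable compact convex set has positive entropy only if one of its iterates has a horseshoe.

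These results answer, for all systems of positive entropy, Pym's question as to when the K\"ohler and Ellis semigroups coincide. In particular, they never coincide if such a system is minimal or has a convergent sequence of ergodic means. Positive entropy is also characterized by the limits of ergodic means on $\Omega\times\Omega$.

\textit{Keywords}: enveloping semigroup, topological entropy, induced system, horseshoe, injective dynamical system, ergodic mean, Banach limit.

\textit{2020 Mathematics Subject Classification.} Primary 37B40, 37A30; Secondary 37B05, 20M20.}

\bigskip
\centerline{\bf Introduction}
\bigskip

This paper is concerned with what positive topological entropy forces on the evolution of probability measures under a discrete compact dynamical system, and on the operator semigroups generated by that evolution.

Let $\varphi$ be a continuous transformation of a metrizable compact set $\Omega$, and let $h(\varphi)$ be its topological entropy. Put $X=C(\Omega)$, $Ux=x\circ\varphi$, and $V=U^*$. The operator $V$ defines a semicascade $(A,V)$ on the compact set $A=A(\Omega)$ of Borel probability measures. Three compact semigroups are attached to $(\Omega,\varphi)$. The Ellis semigroup $E(\Omega,\varphi)$ is the pointwise closure of the iterates $\varphi^n$. The K\"ohler semigroup $\Gamma(\Omega,\varphi)$ is the closure of the powers $V^n$ in the weak$^*$ operator topology ${\rm W^*O}$ [3]. Finally, $G(\Omega,\varphi)$ is the closed convex hull of these powers; its kernel $L$ consists of the limits of ergodic means. There are canonical epimorphisms
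\[\beta\N\longrightarrow\Gamma(\Omega,\varphi)\stackrel{\pi}{\longrightarrow}E(\Omega,\varphi).\]

Romanov [1, 2] used these semigroups to study the convergence of ergodic means and to arrange semicascades in classes. His widest class $\mathcal D6$ consists of the \textit{injective} systems, for which $\pi$ is one-to-one. The question of when $\pi$ is one-to-one goes back to Pym [4]. Tame systems are injective [3, 5], and a minimal distal system is injective only if it is equicontinuous [5]. The results of [1, 2] mainly concern tame systems, where all three semigroups are small. Here we treat the opposite end of the classification.

Since $\Gamma(\Omega,\varphi)$ is the Ellis semigroup of $(A,V)$, we have to understand the dynamics of measures. Bauer and Sigmund [6] showed that $h(\varphi)>0$ implies $h(V)=\infty$. Glasner and Weiss [7] proved that $h(\varphi)=0$ implies $h(V)=0$, and Kerr and Li [8] extended this circle of ideas to isometries of Banach spaces. Burguet and Shi [9] proved that $(A,V)$ has infinite mean dimension when $h(\varphi)>0$. In the measurable category, an ergodic system of positive entropy has every other such system as a quasifactor [10].

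These theorems rest on the freedom to prescribe a trajectory at typical times, or along a set of times of positive density. To determine an enveloping semigroup, one needs to prescribe it at \textit{all} times. Interval maps and smooth surface diffeomorphisms of positive entropy allow this, because they have horseshoes [11, 12]. General systems do not: a minimal system of positive entropy has no horseshoe, and its Ellis semigroup is a proper quotient of $\beta\N$ (see [13--15]). We show that the obstruction disappears on passing from points to measures. The main results are as follows.

(i) If $h(\varphi)>0$, then every semicascade on a metrizable compact set is a factor of a subsystem of $(A,V)$. Moreover, for each $\varepsilon>0$ there is an $x\in X$ such that, for any numbers $a_n\in[0,1]$, some measure $\mu\in A$ satisfies
\[\Bigl|\,\Bigl|\int x\circ\varphi^n\,d\mu\Bigr|-a_n\Bigr|\le\varepsilon\quad\hbox{for all } n\ge0 .\]

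(ii) The epimorphism $\beta\N\to\Gamma(\Omega,\varphi)$ is an isomorphism if and only if $h(\varphi)>0$.

(iii) If $\Omega$ is convex, $\varphi$ is affine, and $h(\varphi)>0$, then some iterate of $\varphi$ has a horseshoe.

(iv) A semicascade of positive entropy is injective if and only if it has a horseshoe in the sense of Definition 1.1. An injective semicascade that is minimal, or has a convergent sequence of ergodic means, has zero entropy.

(v) One has $h(\varphi)>0$ if and only if distinct Banach limits define distinct elements of the kernel $L$ for the square $(\Omega\times\Omega,\varphi\times\varphi)$.

In (i), neither the passage to a factor nor the inner absolute value can be dropped. Indeed, there are uniquely ergodic systems of positive entropy [16]. For them, $V$ has only one fixed point, and the Ces\`aro limit of the integrals does not depend on $\mu$.

Riesz products over a Bernoulli factor give measures that behave as required at most times, and the difficulty is to remove the exceptional times. For this we borrow a tool from discrepancy theory, namely a lemma of Karingula and Lovett [17], who simplified the solution of the Koml\'os problem by Guo, Fang, and Lu [18]. Its short proof is reproduced below. The new step is Proposition 2.1. There, invariance under time shifts bounds the influence of one Bernoulli coordinate on all times taken together, and this bound makes the lemma applicable.

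The paper has three sections. Section 1 relates horseshoes to enveloping semigroups and states the tools that we borrow. Section 2 contains the proofs of (i)--(iii) and a version of (i) for countable groups. Injectivity and ergodic means are treated in Sec.~3.

\bigskip
\centerline{\bf 1. Preliminaries}
\bigskip

All functions are real, $\N=\{0,1,\dots\}$, and $(x,\mu)=\int x\,d\mu$. A subsystem of $(\Omega,\varphi)$ is a nonempty closed set $\Theta$ with $\varphi\Theta\subset\Theta$. For an ultrafilter $p\in\beta\N$, let $\varphi^p\omega$ be the limit of $\varphi^n\omega$ along $p$. The map $p\mapsto\varphi^p$ is a continuous epimorphism of $\beta\N$ onto $E(\Omega,\varphi)$. We call $E(\Omega,\varphi)$ \textit{free} if this map is one-to-one. The same term applies to $\Gamma(\Omega,\varphi)=E(A,V)$.

We use three known facts about entropy.

(F1) If $h(\varphi)>0$, then there is an ergodic automorphism $\tau$ of positive entropy of a standard probability space $(\Sigma,\nu)$ and a measurable map $\kappa:\Sigma\to\Omega$ with $\kappa\tau=\varphi\kappa$ such that the functions $x\circ\kappa\circ\tau^{-k}$, $x\in X$, $k\ge0$, are dense in $L^2(\nu)$. This is the variational principle followed by passage to the natural extension.

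(F2) An ergodic automorphism of positive entropy has as a factor every Bernoulli shift of smaller entropy. This is Sinai's theorem [19]; see [20] for arbitrary base spaces.

(F3) If $h(\varphi)=0$, then $h(V)=0$ on $A(\Omega)$ [7]. The theorem is stated in [7] for homeomorphisms. The general case follows because the entropy of $V$ is carried by $\bigcap_nV^nA$, and this system is a factor of the system of measures on the natural extension of $(\Omega,\varphi)$.

\medskip
DEFINITION 1.1. Let $K_1,\dots,K_m$ be closed subsets of $\Omega$. A point $\omega$ \textit{follows} a sequence $t\in\{1,\dots,m\}^{\N}$ if $\varphi^n\omega\in K_{t(n)}$ for all $n$. The family is \textit{independent} if each sequence is followed by some point. A \textit{horseshoe} is an independent family with $\bigcap_iK_i=\emptyset$.

\medskip
For $m=2$ this is the usual topological horseshoe. By compactness, it suffices to check independence on finite words. Passing to complements, we see that $(\Omega,\varphi)$ has no horseshoe if and only if, from every finite open cover, one can select sets $O_0,\dots,O_{N-1}$ (repetitions allowed) such that
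\[\bigcup_{n<N}\varphi^{-n}O_n=\Omega. \eqno(1.1)\]

A horseshoe forces positive entropy. Indeed, suppose that $\Omega$ is covered by the sets $\bigcap_{j<n}\varphi^{-j}(\Omega\setminus K_{w(j)})$, where $w$ ranges over a set $\mathcal W$ of words. Every word of length $n$ then differs in all places from some $w\in\mathcal W$, so that $m^n\le(m-1)^n|\mathcal W|$.

The next three statements are auxiliary. They are in the spirit of the arguments of Furstenberg [13, Part III] and of Glasner and Weiss [14].

\medskip
LEMMA 1.2. \textit{If $\varphi^\ell$ has a horseshoe for some $\ell\ge1$, then so does $\varphi$.}

PROOF. Let $K_1,\dots,K_m$ be a horseshoe for $\varphi^\ell$. Choose $k$ with $k\ell(1-1/m)^k<1$, and put $M=k\ell$. For each word $w$ of length $2M$, set
\[K_w=\bigcup_{0\le a<2M}\varphi^{-a}K_{w(a)}.\]
These sets have no common point: given $\omega$, choose each $w(a)$ so that $\varphi^a\omega\notin K_{w(a)}$.

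Let words $w_0,w_1,\dots$ be given. For $g\ge0$, consider the $M$ indices $n\in[gM,(g+1)M)$ and the $k$ multiples $e$ of $\ell$ in $[(g+1)M,(g+2)M)$. Treat these $e$ in turn. Let $t(e)$ be the most frequent value of $w_n(e-n)$ among the indices $n$ that remain, and discard the indices giving this value. After $k$ steps at most $M(1-1/m)^k<1$ indices remain. There is a point $\omega$ with $\varphi^e\omega\in K_{t(e)}$ for all the times $e$ considered, for all $g$. Then $\varphi^n\omega\in K_{w_n}$ for every $n$, so the family $(K_w)$ is independent. This proves the lemma.

\medskip
LEMMA 1.3. \textit{If $(\Omega_1,\varphi_1)$ and $(\Omega_2,\varphi_2)$ have no horseshoes, then neither has their product.}

PROOF. It suffices to verify (1.1) for the product of finite open covers of $\Omega_1$ and $\Omega_2$. Select $O_0,\dots,O_{N-1}$ from the first cover as in (1.1). The sets $\bigcap_{n<N}\varphi_2^{-n}O'_n$, with $O'_n$ in the second cover, form a cover of $\Omega_2$. By Lemma 1.2, we can apply (1.1) to this cover and the map $\varphi_2^N$. We obtain sets $O'_{jN+n}$, $j<N'$, $n<N$, such that for every $\omega_2$ some $j$ satisfies $\varphi_2^{jN+n}\omega_2\in O'_{jN+n}$ for all $n<N$. For this $j$ and any $\omega_1$, there is an $n<N$ with $\varphi_1^{jN+n}\omega_1\in O_n$. Thus the sets $O_n\times O'_{jN+n}$, taken at the times $jN+n$, satisfy (1.1).

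\medskip
PROPOSITION 1.4. \textit{The semigroup $E(\Omega,\varphi)$ is free if and only if $(\Omega,\varphi)$ has a horseshoe.}

PROOF. Let $E(\Omega,\varphi)$ be free. Then the sequences $n\mapsto x(\varphi^n\omega)$ separate the points of $\beta\N$, and hence they generate the algebra $\ell^\infty$. Take a $0$--$1$ sequence containing all finite words. It lies within $1/3$ of a sequence $F(\varphi^n\omega_1,\dots,\varphi^n\omega_d)$ with $F\in C(\Omega^d)$. The sets $\{F\le1/3\}$ and $\{F\ge2/3\}$ form a horseshoe in $\Omega^d$. By Lemma 1.3, $\Omega$ has a horseshoe.

Conversely, let $\varphi^p=\varphi^q$ with $p\ne q$. We show that if a family $(K_i)$ is independent, then so is the family of all sets $K_i\cap K_j$. Repeating this step gives $\bigcap_iK_i\ne\emptyset$, so there are no horseshoes.

Fix $N\ge1$. We may assume that the $2N$ ultrafilters $p+a$ and $q+a$, $0\le a<N$, are distinct. Indeed, the shift of $\beta\N$ is injective and has no periodic points. So the only obstacle is that, up to interchanging $p$ and $q$, one has $q=p+k$ with $k\ge1$. In that case $\varphi^p=\varphi^k\varphi^p$, and we replace $q$ by $p+kN$.

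Choose pairwise disjoint sets $B_a\in p+a$ and $B'_a\in q+a$. Given words $u$ and $v$ of length $N$, take a sequence $t$ equal to $u(a)$ on $B_a$ and to $v(a)$ on $B'_a$, and let $\omega$ follow $t$. The point $\omega'=\varphi^p\omega=\varphi^q\omega$ satisfies $\varphi^a\omega'\in K_{u(a)}\cap K_{v(a)}$ for $a<N$, as required.

\medskip
We turn to the tools from discrepancy theory. The distance between probability measures $P$ and $P'$ on $\R^d$ is $\frac12\|P-P'\|$, where $\|\cdot\|$ is the total variation norm. Let $P_w$ be the translate of $P$ by a vector $w$, and put $\Delta(P,w)=\frac12\|P-P_w\|$. The following lemma and its proof are due to Karingula and Lovett [17], who work with finitely supported measures.

\medskip
LEMMA 1.5. \textit{Let $P$ be a compactly supported probability measure on $\R^d$ with barycenter $b$. Suppose that $\Delta(P,6v_i)\le1/3$ for $i=1,\dots,r$. Then there are signs $s_i=\pm1$ such that $b+\sum_is_iv_i\in\co\supp P$.}

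PROOF. We use induction on $r$, for all $d$ at once. The case $r=0$ is clear. For the inductive step, put $w=3v_r$ and define a measure on $\R^d\times\{0,1\}\subset\R^{d+1}$ by
\[P'=\tfrac12(P_w\vee P_{-w})\otimes\delta_0+\tfrac12(P_w\wedge P_{-w})\otimes\delta_1 .\]
It is a probability measure with barycenter $(b,\gamma)$, where $\gamma=\frac12(1-\Delta(P,2w))\ge1/3$. Real numbers satisfy
\[|a\vee c-a'\vee c'|+|a\wedge c-a'\wedge c'|\le|a-a'|+|c-c'|.\]
Applying this to densities with respect to a common dominating measure, we get $\Delta(P',(u,0))\le\Delta(P,u)$ for all $u\in\R^d$.

By the inductive hypothesis, there are signs such that, for $z=b+\sum_{i<r}s_iv_i$, the point $(z,\gamma)$ is a finite convex combination $\sum_l\lambda_l(z_l,e_l)$ of points of $\supp P'$. The terms with $e_l=1$ have total weight $\gamma$, and for them both points $z_l\pm w$ lie in $\supp P$. If $e_l=0$, then $z_l+\sigma_lw\in\supp P$ for some $\sigma_l=\pm1$. Put $\alpha=\sum_{e_l=0}\lambda_l\sigma_l$. Then $\co\supp P$ contains $z+cw$ for every $c\in[\alpha-\gamma,\alpha+\gamma]$. Since $|\alpha|\le2/3$ and $\gamma\ge1/3$, this interval contains $1/3$ or $-1/3$. Hence $z+v_r$ or $z-v_r$ lies in $\co\supp P$, and the induction is finished.

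\medskip
As in [17, 18], the lemma will be combined with a product density that changes little under translations of small Euclidean length.

\medskip
LEMMA 1.6. \textit{Let $P$ be the law of a random vector whose coordinates are independent and have the densities $\varepsilon_l^{-1}\cos^2(\pi z/2\varepsilon_l)$ on $[-\varepsilon_l,\varepsilon_l]$. Then
\[\Delta(P,w)\le\frac\pi2\Bigl(\sum_l w_l^2/\varepsilon_l^2\Bigr)^{1/2}.\]}

PROOF. Let $\Phi$ be the square root of the density of $P$. It is a Lipschitz function whose partial derivatives are orthogonal in $L^2$ and have norms $\pi/2\varepsilon_l$. By the Cauchy--Schwarz inequality,
\[\Delta(P,w)=\tfrac12\int|\Phi(z-w)^2-\Phi(z)^2|\,dz\le\|\Phi(\cdot-w)-\Phi\|_2\le\|\partial_w\Phi\|_2 ,\]
and the last expression is the stated bound.

\bigskip
\centerline{\bf 2. Conditions for positive entropy}
\bigskip

We begin with a statement from which both the universality theorem and the theorem on affine maps will be derived.

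Let $\tau$ be an automorphism of a probability space $(\Sigma,\nu)$, and let $\kappa:\Sigma\to\Omega$ be a measurable map with $\kappa\tau=\varphi\kappa$. Let $J$ be at most countable. Suppose that $\chi_j$, $j\in J$, are bounded functions on $\Sigma$ with mean $0$ and $L^2$-norm $1$, and that the random variables
\[\chi_{j,k}=\chi_j\circ\tau^k,\qquad (j,k)\in J\times\Z,\]
are independent. The products $\chi_S=\prod_{\lambda\in S}\chi_\lambda$ over finite sets $S\subset J\times\Z$ are then orthonormal. We write $\widehat u(S)=\int u\chi_S\,d\nu$.

Fix numbers $\theta_j$ with $0<\theta_j\le1/\|\chi_j\|_\infty$, and put $\theta=\sup_j\theta_j\le1$. For $u\in L^2(\nu)$, define
\[\mathcal E(u)=\sum_{S\ne\emptyset}|S|\,(\theta^2/3)^{|S|-1}\,\widehat u(S)^2 .\]
Since $k\le3^{k-1}$ for $k\ge1$, Bessel's inequality gives
\[\mathcal E(u)\le\sum_{|S|=1}\widehat u(S)^2+\theta^2\sum_{|S|\ge2}\widehat u(S)^2\le\|u\|_2^2 . \eqno(2.1)\]

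\medskip
PROPOSITION 2.1. \textit{Let functions $x_j\in X$, $j\in J$, have the form
\[x_j\circ\kappa=\sum_{k\in\Z}\psi_j(k)\chi_{j,k}+u_j,\qquad\int u_j\,d\nu=0,\]
where each $\psi_j$ has finite support. Let numbers $\varepsilon_j>0$ satisfy
\[\theta^2\sum_j\mathcal E(u_j)/\varepsilon_j^2\le1/10. \eqno(2.2)\]
Then, for any real numbers $b_{j,k}$ with $|b_{j,k}|\le\theta_j/18$, there exist a measure $\mu\in A(\Omega)$ and signs $s_{j,k}=\pm1$ such that
\[\Bigl|(x_j,V^n\mu)-\sum_k\psi_j(k)\,s_{j,k+n}\,b_{j,k+n}\Bigr|\le\varepsilon_j \eqno(2.3)\]
for all $j\in J$ and all $n\ge0$.}

PROOF. Each condition (2.3) defines a closed subset of the compact space $A(\Omega)\times\{\pm1\}^{J\times\Z}$. It therefore suffices to satisfy the conditions with $(j,n)$ in a finite set $F$. Choose a finite set $\Lambda\subset J\times\Z$ that contains $(j,k+n)$ whenever $(j,n)\in F$ and $\psi_j(k)\ne0$.

\textit{Step 1: a family of measures.} Let $D\subset\R^\Lambda$ be the box $|t_{j,k}|\le\theta_j$. For $t\in D$, the Riesz product
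\[\prod_{\lambda\in\Lambda}(1+t_\lambda\chi_\lambda)=\sum_{S\subset\Lambda}t^S\chi_S,\qquad t^S=\prod_{\lambda\in S}t_\lambda,\]
is a probability density with respect to $\nu$. Let $\mu_t\in A(\Omega)$ be the image of the corresponding measure under $\kappa$. The vector $Y(t)\in\R^F$ with coordinates $(x_j,V^n\mu_t)$ equals $\Psi t+Z(t)$, where
\[(\Psi t)_{j,n}=\sum_k\psi_j(k)\,t_{j,k+n},\qquad Z_{j,n}(t)=\sum_{\emptyset\ne S\subset\Lambda}\widehat{u_j}(S-n)\,t^S .\]
Here $S-n$ denotes the translate of $S$ in the second coordinate. These formulas define $Y$ on all of $\R^\Lambda$. The map $\Psi$ is linear, and $Z$ is affine in each variable separately.

\textit{Step 2: the influence of one variable.} Let $t$ be uniformly distributed in $D$, and let ${\bf E}$ denote expectation. The monomials $t^S$ are orthogonal, and ${\bf E}\,t_\lambda^2\le\theta^2/3$. Hence, for $\lambda\in\Lambda$,
\[{\bf E}\,(\partial_\lambda Z_{j,n})^2\le\sum_{S\ni\lambda}(\theta^2/3)^{|S|-1}\,\widehat{u_j}(S-n)^2 .\]
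Now sum over $n$. A given finite set $S'$ occurs as $S-n$ with $\lambda\in S$ for at most $|S'|$ values of $n$. Thus the sum is at most $\mathcal E(u_j)$, and (2.2) yields
\[{\bf E}\sum_{(j,n)\in F}\frac{(\partial_\lambda Z_{j,n})^2}{\varepsilon_j^2}\le\frac1{10\,\theta^2}. \eqno(2.4)\]
This bound does not depend on $F$, $\Lambda$, or $\lambda$.

\textit{Step 3: an almost invariant distribution.} Let $\zeta\in\R^F$ be a random vector as in Lemma 1.6, independent of $t$, with the parameter $\varepsilon_j$ in the coordinate $(j,n)$. Let $P$ be the law of $Y(t)+\zeta$. It has compact support and barycenter $0$. Put $v_\lambda=b_\lambda\Psi e_\lambda$, where $e_\lambda$ is a coordinate vector. We claim that
\[\Delta(P,6v_\lambda)\le1/3\qquad(\lambda\in\Lambda). \eqno(2.5)\]

Let $\lambda=(j,k)$ and $a=6b_\lambda$, so that $|a|\le\theta_j/3$. Let $P'$ be the law of $Y(t+ae_\lambda)+\zeta$. The laws of $t$ and $t+ae_\lambda$ are at distance $|a|/2\theta_j\le1/6$. Hence the distance between $P$ and $P'$ is at most $1/6$. Since $Z$ is affine in $t_\lambda$, we have
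\[Y(t)+\zeta+6v_\lambda=Y(t+ae_\lambda)+\zeta-a\,\partial_\lambda Z(t).\]
Condition on $t$, apply Lemma 1.6 to the shift $a\,\partial_\lambda Z(t)$, and average over $t$. By (2.4) and the Cauchy--Schwarz inequality, the distance between $P'$ and $P_{6v_\lambda}$ is at most
\[\frac\pi2\cdot\frac{\theta_j}3\cdot\frac1{\sqrt{10}\,\theta}<\frac16 .\]
This gives (2.5).

\textit{Step 4: the choice of signs.} By Lemma 1.5, there are signs $s_\lambda$ with $\sum_\lambda s_\lambda v_\lambda\in\co\supp P$. Each point of $\supp P$ has the form $Y(t)+z$ with $t\in D$ and $|z_{j,n}|\le\varepsilon_j$. Consequently, there is a convex combination $\mu$ of the measures $\mu_t$ such that $(x_j,V^n\mu)$ differs by at most $\varepsilon_j$ from the coordinate $(j,n)$ of $\sum_\lambda s_\lambda v_\lambda$. This is (2.3) for $(j,n)\in F$, and the proposition is proved.

\medskip
THEOREM 2.2. \textit{Let $h(\varphi)>0$, and let $\varepsilon_1,\varepsilon_2,\dots$ be positive numbers. Then there are functions $x_1,x_2,\ldots\in X$ with the following property. For any numbers $a_{j,n}\in[0,1]$, there is a measure $\mu\in A(\Omega)$ such that
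\[\bigl|\,|(x_j,V^n\mu)|-a_{j,n}\bigr|\le\varepsilon_j\quad\hbox{for all } j\ge1,\ n\ge0 .\]}

PROOF. Take $(\Sigma,\nu,\tau)$ and $\kappa$ from (F1). Choose $p_j\in(0,1)$ such that the sum of the entropies of the distributions $(p_j,1-p_j)$ is less than the entropy of $\tau$. Apply (F2) to the Bernoulli shift whose base is the product of these distributions. After normalization, we obtain two-valued functions $\chi_j$, $j\ge1$, with mean $0$ and norm $1$, such that all $\chi_j\circ\tau^k$ are independent. Put $\theta_j=1/\|\chi_j\|_\infty$ and $\varepsilon'_j=\varepsilon_j\theta_j/18$.

Replacing each $\chi_j$ by a translate $\chi_j\circ\tau^{k_j}$ preserves these properties. By the density statement in (F1), we may therefore assume that
\[y_j\circ\kappa=\chi_j+u_j,\qquad \|u_j\|_2\le2^{-j-1}\varepsilon'_j,\]
for some $y_j\in X$. Subtracting a constant from $y_j$, we also arrange that $\int u_j\,d\nu=0$. By (2.1), condition (2.2) holds for the numbers $\varepsilon'_j$, because $\sum_{j\ge1}4^{-j-1}=1/12$.

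Apply Proposition 2.1 with $b_{j,n}=a_{j,n}\theta_j/18$ for $n\ge0$ and $b_{j,n}=0$ for $n<0$. It gives $\mu$ and signs with $|(y_j,V^n\mu)-s_{j,n}b_{j,n}|\le\varepsilon'_j$. The functions $x_j=18y_j/\theta_j$ are as required.

\medskip
Consider now the following properties of a semicascade $(\Omega,\varphi)$.

\noindent (a) $h(\varphi)>0$.

\noindent (b) There is an $x\in X$ such that, for every set $B\subset\N$, some $\mu\in A(\Omega)$ satisfies $|(x,V^n\mu)|\ge3/4$ for $n\in B$ and $|(x,V^n\mu)|\le1/4$ for $n\notin B$.

\noindent (c) Every semicascade on a metrizable compact set is a factor of a subsystem of $(A,V)$.

\noindent (d) The K\"ohler semigroup $\Gamma(\Omega,\varphi)$ is free.

\medskip
THEOREM 2.3. \textit{Properties {\rm (a)--(d)} are equivalent.}

PROOF. Assume (a), and take the functions $x_j$ of Theorem 2.2 with $\varepsilon_j=1/4$. The function $x_1$ gives (b).

To prove (c), let $\Theta$ be the set of measures $\mu\in A$ such that none of the numbers $|(x_j,V^n\mu)|$ lies in $(1/4,3/4)$. It is closed, and $V\Theta\subset\Theta$. For $\mu\in\Theta$, put $c_{j,n}(\mu)=1$ if $|(x_j,V^n\mu)|\ge3/4$, and $c_{j,n}(\mu)=0$ otherwise. Then $c_n(\mu)=(c_{j,n}(\mu))_{j\ge1}$ is a point of the Cantor set $C$ of $0$--$1$ sequences. The map $\mu\mapsto(c_n(\mu))_{n\ge0}$ is continuous and intertwines $V$ with the shift on $C^{\N}$. By Theorem 2.2, it maps $\Theta$ onto $C^{\N}$.

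Let $(\Omega',\varphi')$ be any semicascade on a metrizable compact set, and choose a continuous surjection $\vartheta:C\to\Omega'$. The sequences $(c_n)$ with $\vartheta(c_{n+1})=\varphi'\vartheta(c_n)$ for all $n$ form a subsystem of $C^{\N}$. The map $(c_n)\mapsto\vartheta(c_0)$ is a factor map of this subsystem onto $\Omega'$. Its preimage in $\Theta$ is the subsystem required in (c).

Each of (b) and (c) gives a horseshoe in $(A,V)$; for (c), take $\Omega'$ to be the shift on two symbols. So each of them implies (d), by Proposition 1.4. Finally, (d) gives a horseshoe in $(A,V)$ by the same proposition. Hence $h(V)>0$, and (a) follows from (F3). The theorem is proved.

\medskip
In particular, if $h(\varphi)>0$, then every minimal metrizable semicascade is a factor of a minimal subsystem of $(A,V)$. This is a topological counterpart of the theorem on quasifactors in [10].

The system $(A,V)$ is affine. We next show that positive entropy gives horseshoes for every affine system. An affine observable need not be close to a Bernoulli variable, but a nonzero correlation with one is enough.

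\medskip
THEOREM 2.4. \textit{Let $\Omega$ be a metrizable compact convex subset of a locally convex space, and let $\varphi:\Omega\to\Omega$ be continuous and affine. If $h(\varphi)>0$, then there exist $\ell\ge1$, $\varepsilon>0$, and a continuous affine function $x$ such that the sets $\{|x|\le\varepsilon\}$ and $\{|x|\ge3\varepsilon\}$ form a horseshoe for $\varphi^\ell$.}

PROOF. Take $(\Sigma,\nu,\tau)$ and $\kappa$ from (F1). The sets $\{y\circ\kappa>0\}$, where $y$ is continuous and affine, generate the $\sigma$-algebra of $\Sigma$ together with their translates. Hence one of these sets lies outside the Pinsker algebra. Let $\alpha$ be its indicator function, and let $q$ be the conditional probability of the event $\alpha=0$ given all $\alpha\circ\tau^k$ with $k<0$. Then $0<q<1$ on a set of positive measure.

Replace $\Sigma$ by its product with the Bernoulli shift on independent variables $w_k$, $k\in\Z$, uniformly distributed in $[0,1]$. We keep the notation $\nu$, $\tau$, $\kappa$. Put
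\[\gamma=qw_0\ \hbox{ if }\alpha=0,\qquad\gamma=q+(1-q)w_0\ \hbox{ if }\alpha=1 .\]
Conditionally on all $\alpha\circ\tau^k$ and $w_k$ with $k<0$, the variable $\gamma$ is uniformly distributed in $[0,1]$. Thus the variables $\gamma\circ\tau^k$ are independent. The function $\chi=\sqrt{12}\,(\gamma-1/2)$ has mean $0$ and norm $1$, and $\|\chi\|_\infty=\sqrt3$.

The average of $\gamma-1/2$ over $w_0$ is $(q-1)/2\le0$ where $\alpha=0$, and it is $q/2\ge0$ where $\alpha=1$. Its product with $y\circ\kappa$ is therefore nonnegative. The product is positive on the set $\{\alpha=1,\ q>0\}$, which has positive measure. Hence $\int(y\circ\kappa)\chi\,d\nu>0$.

Put $x=y-\int y\circ\kappa\,d\nu$ and $a(k)=\int(x\circ\kappa)(\chi\circ\tau^k)\,d\nu$. Then $a(0)>0$ and $\sum_ka(k)^2<\infty$. We use Proposition 2.1 with a one-point set $J$ and a parameter $\theta\le1/\sqrt3$. Let $\psi(k)=a(k)$ for $|k|<\ell$ and $\psi(k)=0$ otherwise. By (2.1), the remainder $u$ satisfies
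\[\mathcal E(u)\le\sum_{|k|\ge\ell}a(k)^2+\theta^2\|x\|_\infty^2 .\]
For $\varepsilon=\theta a(0)/72$, condition (2.2) reads $72^2\,\mathcal E(u)\le a(0)^2/10$. It holds if $\ell$ is large and $\theta$ is small.

Given $B\subset\N$, put $b_k=\theta/18$ for $k\in\ell B$ and $b_k=0$ for all other $k$. At the time $\ell n$, only the term with $k=0$ of the sum in (2.3) can be nonzero. Its modulus is $4\varepsilon$ for $n\in B$ and $0$ for $n\notin B$. Let $\omega\in\Omega$ be the barycenter of the measure $\mu$ given by the proposition. The functions $x\circ\varphi^{\ell n}$ are affine, so $x(\varphi^{\ell n}\omega)=(x,V^{\ell n}\mu)$. Therefore $|x(\varphi^{\ell n}\omega)|\ge3\varepsilon$ for $n\in B$ and $|x(\varphi^{\ell n}\omega)|\le\varepsilon$ for $n\notin B$. This proves the theorem.

\medskip
Combining Theorem 2.4 with Lemma 1.2 and Proposition 1.4, and recalling that a horseshoe forces positive entropy, we obtain a statement in K\"ohler's original setting of operators on Banach spaces.

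\medskip
COROLLARY 2.5. \textit{The Ellis semigroup of an affine semicascade on a metrizable compact convex set is free if and only if the entropy is positive. In particular, let $T$ be a linear contraction of a separable Banach space. The ${\rm W^*O}$-closure of the powers of $T^*$ is free if and only if $T^*$ has positive entropy on the dual unit ball with the weak$^*$ topology.}

\medskip
The proof of universality uses neither the order of $\Z$ nor its amenability.

\medskip
PROPOSITION 2.6. \textit{Let a countably infinite group $H$ act on $\Omega$ by homeomorphisms. Suppose that, for some invariant probability measure $\nu$, the action is essentially free and ergodic and has positive Rokhlin entropy. Then every action of $H$ by homeomorphisms on a metrizable compact set is a factor of a subsystem of $A(\Omega)$.}

PROOF. By Seward's theorem [20], such an action has as a factor every Bernoulli shift whose base entropy does not exceed the Rokhlin entropy. Take $\Sigma=\Omega$ and $\kappa={\rm id}$. As in Theorem 2.2, we get independent variables $\chi_{j,g}=\chi_j\circ g$, $g\in H$, and continuous functions $y_j$ close to $\chi_j$ in $L^2(\nu)$.

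In the proof of Proposition 2.1, let $\psi_j$ be the indicator function of the identity element, and replace $S-n$ by the right translate $Sg^{-1}$. The group enters only in the count in Step 2. That count remains valid, since $\lambda\in S'g$ for at most $|S'|$ elements $g$. Hence Theorem 2.2 holds with $g\in H$ in place of $n\in\N$. As in Theorem 2.3, a subsystem of $A(\Omega)$ then maps onto the shift on $C^H$. Given an action on $\Omega'$ and a continuous surjection $\vartheta:C\to\Omega'$, the points $(c_g)$ with $\vartheta(c_g)=g\vartheta(c_e)$ for all $g$ form a subsystem of $C^H$ that has $\Omega'$ as a factor.

\bigskip
\centerline{\bf 3. Injectivity and ergodic properties of semicascades}
\bigskip

Theorem 2.3 turns Pym's question for systems of positive entropy into a question about trajectories of points.

\medskip
THEOREM 3.1. \textit{A semicascade of positive entropy is injective if and only if it has a horseshoe. In that case, both $\Gamma(\Omega,\varphi)$ and $E(\Omega,\varphi)$ are free.}

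PROOF. The epimorphism $\beta\N\to\Gamma(\Omega,\varphi)$ is one-to-one by Theorem 2.3. Hence $\pi$ is one-to-one exactly when $E(\Omega,\varphi)$ is free. It remains to apply Proposition 1.4.

\medskip
The dynamical and ergodic conditions studied in [1, 2] exclude horseshoes. Following these papers, we call a sequence $T_k$ of convex combinations of the powers $V^n$ \textit{ergodic} if $T_k({\rm id}-V)\to0$ in the ${\rm W^*O}$-topology. Convergence of such a sequence is also understood in this topology. The Ces\`aro means are the basic example.

\medskip
LEMMA 3.2. \textit{A semicascade has no horseshoe if the closure of each trajectory contains a unique minimal set, or if at least one ergodic sequence converges.}

PROOF. Suppose that $K_1,\dots,K_m$ is a horseshoe. Let $\omega$ follow a sequence containing arbitrarily long runs of each symbol. For each $i$, the closure of the trajectory of $\omega$ contains a point whose trajectory stays in $K_i$, and hence it contains a minimal set lying in $K_i$. These minimal sets cannot all coincide, because $\bigcap_iK_i=\emptyset$. This proves the first assertion.

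Now assume that an ergodic sequence $T_k$ converges. Let $x_i$ be the distance to $K_i$, and put $\bar x_i(\omega)=\lim_k(x_i,T_k\delta_\omega)$. The functions $\bar x_i$ belong to the first Baire class and satisfy $\bar x_i\circ\varphi=\bar x_i$. Moreover,
\[\sum_i\bar x_i\ge\min_\Omega\sum_ix_i>0. \eqno(3.1)\]
If $\omega$ follows a sequence that is eventually equal to $i$, then $\bar x_i(\omega)=0$.

The pairs $(t,\omega)$ such that $\omega$ follows $t$ form a compact set that projects onto $\{1,\dots,m\}^{\N}$. By Zorn's lemma, this set contains a minimal closed subset $\Theta$ that still projects onto $\{1,\dots,m\}^{\N}$. Let $O$ be a nonempty open subset of $\Theta$. The projection of $\Theta\setminus O$ is a proper closed set, so for each $i$ it misses some sequence that is eventually equal to $i$. Thus each function $(t,\omega)\mapsto\bar x_i(\omega)$ vanishes on a dense subset of $\Theta$. By Baire's theorem, these functions have a common point of continuity in $\Theta$. All of them vanish at that point, contrary to (3.1).

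\medskip
COROLLARY 3.3. \textit{An injective semicascade has zero entropy in each of the following cases: it is minimal; the closure of each trajectory contains a unique minimal set; the proximality relation is transitive; some ergodic sequence converges; it is uniquely ergodic.}

PROOF. The second and fourth cases follow from Theorem 3.1 and Lemma 3.2. The first and third conditions imply the second (for the third, see [1, Lemma 3.7]). For a uniquely ergodic system, the Ces\`aro means converge.

\medskip
Thus every strictly ergodic system of positive entropy lies outside the class $\mathcal D6$, although all its ergodic means converge. Theorem 2.3 and Lemma 3.2 also show that, whenever $h(\varphi)>0$, no ergodic sequence converges for the semicascade $(A,V)$.

We finish with the semigroup $G(\Omega,\varphi)$ and its kernel $L=\{Q\in G:\ VQ=Q\}$. To a mean $M$ on $\ell^\infty$ we assign an operator $T_M$ by the formula
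\[(x,T_M\mu)=M\bigl(n\mapsto(x,V^n\mu)\bigr).\]
This is a continuous affine map of the compact set of means onto $G$. It maps the Banach limits onto $L$. Indeed, shifting $M$ multiplies $T_M$ by $V$. So if $T_M\in L$, then every limit point of the Ces\`aro averages of the shifts of $M$ is a Banach limit with the same image.

For a uniquely ergodic system, $L$ is a single point regardless of the entropy. The kernel associated with the square, however, does detect entropy.

\medskip
THEOREM 3.4. \textit{If $h(\varphi)>0$, then for the semicascade $(\Omega\times\Omega,\varphi\times\varphi)$ the map $M\mapsto T_M$ is an affine homeomorphism of the set of means onto $G$, and of the set of Banach limits onto $L$. If $h(\varphi)=0$, then two distinct Banach limits define the same element of the kernel for this semicascade.}

PROOF. Write $V_2$ for the operator induced on the measures on $\Omega\times\Omega$. Let $\mathcal N\subset\ell^\infty$ be the linear span of the sequences $n\mapsto(f,V_2^n\lambda)$, where $f\in C(\Omega\times\Omega)$ and $\lambda\in A(\Omega\times\Omega)$. It contains the constants. Two means define the same operator exactly when they agree on $\mathcal N$.

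Let $h(\varphi)>0$. As in Theorem 2.2, choose a function $\chi$ with mean $0$, norm $1$, and independent translates $\chi\circ\tau^k$, and choose $x\in X$ with $\|x\circ\kappa-\chi\|_2\le1/10$. Given $B\subset\N$, couple two copies of the process $(\chi\circ\tau^k)$ coordinatewise, so that they are equal at the times $k\in B$ and independent at the other times. Lift this coupling to a measure on $\Sigma\times\Sigma$ with both marginals $\nu$, making the two points conditionally independent given the processes. Let $\lambda$ be its image in $\Omega\times\Omega$. By the Cauchy--Schwarz inequality,
\[|(x\otimes x,V_2^n\lambda)-1_B(n)|\le\tfrac2{10}+\tfrac1{100}<\tfrac14\qquad(n\ge0).\]
Hence each sequence with values $\pm1$ lies within $1/2$ of $\mathcal N$. A bounded functional $M$ vanishing on $\mathcal N$ therefore satisfies $\|M\|\le\|M\|/2$, so $M=0$. Thus the map $M\mapsto T_M$ is one-to-one, and the first assertion follows by compactness.

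Now let $h(\varphi)=0$, and suppose that $\mathcal N$ separates the Banach limits. The positive and negative parts of a shift-invariant functional are shift-invariant. Hence a shift-invariant functional vanishing on $\mathcal N$ is a multiple of the difference of two Banach limits, and so it is zero. By the Hahn--Banach theorem, the sequences $z(n)+c(n+1)-c(n)$ with $z\in\mathcal N$ and $c\in\ell^\infty$ are dense in $\ell^\infty$.

Take a $0$--$1$ sequence $a$ containing all finite words, and approximate it within $1/8$ by a sequence of this form. For large $\ell$, the averages of $a$ and $z$ over any $\ell$ consecutive times differ by at most $1/4$. Write $z(n)=F(V_2^n\lambda_1,\dots,V_2^n\lambda_d)$, where $F$ is continuous on $A(\Omega\times\Omega)^d$. Let $F_\ell$ be the average of $F$ over the first $\ell$ iterates. The sequence $a$ contains all finite concatenations of the blocks $0^\ell$ and $1^\ell$. Therefore $\{F_\ell\le1/4\}$ and $\{F_\ell\ge3/4\}$ form a horseshoe for the $\ell$th iterate on $A(\Omega\times\Omega)^d$. But this system has zero entropy by (F3). The contradiction proves the theorem.

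\medskip
Our results leave Pym's question open for systems of zero entropy. By Corollary 3.3, all minimal injective semicascades are among these.

\bigskip
\centerline{\bf References}
\bigskip

\noindent [1] A. V. Romanov, ``Ergodic properties of discrete dynamical systems and enveloping semigroups''. \textit{Ergodic Theory Dynam. Systems}, \textbf{36}:1 (2016), 198--214. Numbering follows the 2013 preprint, arXiv:1309.6283.

\noindent [2] A. V. Romanov, ``Ergodic properties of tame dynamical systems''. arXiv:1806.09132.

\noindent [3] A. K\"ohler, ``Enveloping semigroups for flows''. \textit{Proc. Roy. Irish Acad. Sect. A}, \textbf{95}:2 (1995), 179--191.

\noindent [4] J. S. Pym, ``Compact semigroups with one-sided continuity''. \textit{The Analytical and Topological Theory of Semigroups}, de Gruyter, Berlin, 1990, 197--217.

\noindent [5] E. Glasner, ``On tame dynamical systems''. \textit{Colloq. Math.}, \textbf{105}:2 (2006), 283--295.

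\noindent [6] W. Bauer, K. Sigmund, ``Topological dynamics of transformations induced on the space of probability measures''. \textit{Monatsh. Math.}, \textbf{79} (1975), 81--92.

\noindent [7] E. Glasner, B. Weiss, ``Quasi-factors of zero entropy systems''. \textit{J. Amer. Math. Soc.}, \textbf{8}:3 (1995), 665--686.

\noindent [8] D. Kerr, H. Li, ``Dynamical entropy in Banach spaces''. \textit{Invent. Math.}, \textbf{162}:3 (2005), 649--686.

\noindent [9] D. Burguet, R. Shi, ``Topological mean dimension of induced systems''. arXiv preprint, 2022.

\noindent [10] E. Glasner, B. Weiss, ``Quasifactors of ergodic systems with positive entropy''. \textit{Israel J. Math.}, \textbf{134} (2003), 363--380.

\noindent [11] M. Misiurewicz, ``Horseshoes for mappings of the interval''. \textit{Bull. Acad. Polon. Sci. S\'er. Sci. Math.}, \textbf{27}:2 (1979), 167--169.

\noindent [12] A. Katok, ``Lyapunov exponents, entropy and periodic orbits for diffeomorphisms''. \textit{Publ. Math. Inst. Hautes \'Etudes Sci.}, \textbf{51} (1980), 137--173.

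\noindent [13] H. Furstenberg, ``Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation''. \textit{Math. Systems Theory}, \textbf{1} (1967), 1--49.

\noindent [14] S. Glasner, B. Weiss, ``Interpolation sets for subalgebras of $l^\infty(\Z)$''. \textit{Israel J. Math.}, \textbf{44}:4 (1983), 345--360.

\noindent [15] W. Huang, H. Li, X. Ye, ``Family independence for topological and measurable dynamics''. \textit{Trans. Amer. Math. Soc.}, \textbf{364} (2012), 5209--5242.

\noindent [16] F. Hahn, Y. Katznelson, ``On the entropy of uniquely ergodic transformations''. \textit{Trans. Amer. Math. Soc.}, \textbf{126} (1967), 335--360.

\noindent [17] S. R. Karingula, S. Lovett, ``An elementary proof of the Koml\'os conjecture''. Preprint, 2026.

\noindent [18] S. Guo, E. X. Fang, J. Lu, ``Vector balancing via directional total variation''. Preprint, 2026.

\noindent [19] Ya. G. Sinai, ``On a weak isomorphism of transformations with invariant measure''. \textit{Mat. Sb.}, \textbf{63}:1 (1964), 23--42.

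\noindent [20] B. Seward, ``Positive entropy actions of countable groups factor onto Bernoulli shifts''. \textit{J. Amer. Math. Soc.}, \textbf{33}:1 (2020), 57--101.

\end{document}
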